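\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Mo}{{\mathcal Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\angl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Non-formal moment-angle complexes]{Non-formal moment-angle complexes,
perfect matchings, and vanishing Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Massey products do not decide whether a moment-angle complex
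is formal. For every $N$, we construct a simplicial complex $K$ such that
$\Mo_K$ is non-formal over every field, while every matric Massey product
in $H^*(\Mo_K)$ with matrices of size at most $N$ is trivial, whatever its
order. In particular, all ordinary Massey products are trivial. The
Eilenberg--Moore spectral sequence for the loop space of $\Mo_K$ collapses
as well. The construction turns formality into the existence of a perfect
matching in a bipartite graph. Applications to subspace arrangements,
Milnor fibers, and free resolutions are given.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Moment-angle complexes and formality}

A simplicial complex $K$ on $m$ vertices determines a subcomplex $\Mo_K$ of
the polydisk $(D^2)^m$, its moment-angle complex. Over a field $\kk$, the
cochain algebra of $\Mo_K$ is quasi-isomorphic to the Koszul complex of the
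Stanley--Reisner ring $S/I_K$. Deciding whether $\Mo_K$ is formal is
therefore a problem about square-free monomial ideals.

The first non-formal examples are due to Baskakov \cite{Ba03}. Triple
Massey products of lowest degree were classified in terms of graphs by
Denham and Suciu \cite{DS07}, with a correction by Grbi\'c and Linton
\cite{GL20}. Non-trivial products of arbitrary order were constructed by
Limonchenko \cite{Li19} and by Grbi\'c and Linton \cite{GL21}. Katth\"an
\cite{Ka17} found a non-trivial triple product in a case where all cup
products vanish, and Suciu \cite{Su26} recently used moment-angle
complexes to obtain highly connected, non-formal Milnor fibers.

\subsection{The converse problem}

In all of this work, non-formality is certified by an ordinary Massey
product. Is such a certificate always available? In other words, is
$\Mo_K$ formal as soon as all its Massey products are trivial?

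For general spaces the answer is no. Deligne, Griffiths, Morgan, and
Sullivan \cite{DGMS} explain that formality amounts to a \emph{uniform}
vanishing of Massey products. Non-formal spaces that escape the classical
tests appear in work of Halperin and Stasheff \cite{HS79}, Crowley and
Nordstr\"om \cite{CN20}, and Flynn-Connolly, Moreno-Fern\'andez, and Muro
\cite{FMM26}. Moment-angle complexes are much more constrained, since
their cochain models carry a square-free multigrading. To our knowledge,
the question has remained open for them.

We answer it in the negative. In fact, the test cannot be repaired by
allowing May's matric Massey products \cite{May69} with matrices of any
fixed size. The definitions are recalled in \S\ref{subsec:massey};
ordinary products are those of size $1$.

\begin{theorem}\label{thm:main}
For every $N\ge1$ there is a simplicial complex $K$ with the following
properties, over every field $\kk$.
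\begin{enumerate}
\item The space $\Mo_K$ is not formal.
\item Let $n\ge3$, and let $\mu_1,\dots,\mu_n$ be homogeneous matrices over
$H^{>0}(\Mo_K,\kk)$, of size at most $N$, with $\mu_i\mu_{i+1}=0$ for
all $i$. Then $\angl{\mu_1,\dots,\mu_n}$ is defined and contains zero.
\item The Eilenberg--Moore spectral sequence converging to
$H^*(\Omega\Mo_K,\kk)$ collapses at $E_2$.
\end{enumerate}
\end{theorem}

Over $\Q$, the last property implies that the homotopy groups of $\Mo_K$
have the same ranks as those of the formal space with the same cohomology
ring.

\subsection{Matchings}

To the complete bipartite graph with parts of sizes $l,r\ge3$ we attach a
simplicial complex $K(l,r)$. The cohomology of its moment-angle complex
contains a class $[e_o]$, and a class $[e_v]$ for each vertex $v$ of the
graph. The product $e_oe_v$ is a coboundary, with one preferred primitive
for each choice of a partner for $v$.

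We prove in Theorem \ref{thm:formal} that formality is equivalent to the
existence of a perfect matching with coefficients in $\kk$, that is, to
the equality $l=r$ in $\kk$. On the other hand, a Massey product of
bounded size involves boundedly many vertices at each step, although it
may visit all of them in the end. Such a product can be trivialized by a
sequence of small matchings, which exist even when $l\ne r$
(Theorem \ref{thm:vanish}). This is the familiar failure of local
consistency tests on the pigeonhole principle, as expressed by the pebble
games of Kolaitis and Vardi \cite{KV00}. Theorem \ref{thm:main} follows by
taking $K=K(3N^2,3N^2+1)$.

\subsection{Applications and limitations}

In \S\ref{sec:apps} we transfer these examples to complements of
coordinate subspace arrangements, to Milnor fibers, and to minimal free
resolutions. Our complexes are not spheres, so we do not treat
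moment-angle manifolds. Also, the complex depends on $N$, and each of our
non-formal examples is detected by a sufficiently large matric product.

\section{Massey products and the Taylor algebra}

Throughout, $\kk$ is an arbitrary field. A space is \emph{formal over}
$\kk$ if its singular cochain algebra is connected to its cohomology by
quasi-isomorphisms of differential graded algebras (DGAs). For $\kk=\Q$
this agrees with Sullivan's notion \cite{Sa17}.

\subsection{Matric Massey products}\label{subsec:massey}

Let $A$ be a DGA with cohomology $H$. Let $V_0,\dots,V_n$ be
finite-dimensional graded vector spaces with homogeneous bases, where
$n\ge3$. We compute in the DGA $A\otimes\End(\bigoplus V_i)$. Its
homogeneous elements are matrices with homogeneous entries in $A$, and the
entries of a product are signed sums of products of entries.

Let $\mu_i\in H^{>0}\otimes\Hom(V_i,V_{i-1})$ have total degree $1$, for
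$1\le i\le n$. A \emph{defining system} is a family of elements
$X_{ij}\in A\otimes\Hom(V_j,V_i)$ of total degree $1$, indexed by the pairs
$0\le i<j\le n$ other than $(0,n)$, such that $X_{i-1,i}$ represents
$\mu_i$ and
\begin{equation}\label{eq:system}
dX_{ij}+\sum_{i<k<j}X_{ik}X_{kj}=0 .
\end{equation}
Its \emph{value} is the class of the cocycle $\sum_k X_{0k}X_{kn}$. The
Massey product $\angl{\mu_1,\dots,\mu_n}$ is the set of all values. It is
\emph{defined} if it is non-empty, and \emph{trivial} if it contains zero.
Its \emph{size} is $\max_i\dim V_i$. In size $1$ we recover, up to sign, the
ordinary products of homogeneous classes of positive degree.

Quasi-isomorphisms of DGAs identify the corresponding Massey products
\cite[Theorem 1.5]{May69}. In particular, every defined product in a formal
DGA is trivial.

\subsection{The Taylor algebra}

Let $(m_g)_{g\in\G}$ be a finite family of square-free monomials generating
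$I_K$. For $J\subseteq\G$, let $m_J$ be the least common multiple of the
$m_g$ with $g\in J$. The \emph{Taylor algebra} $A$ has a basis of exterior
monomials $e_J=e_{g_1}\wedge\dots\wedge e_{g_p}$, one for each
$J=\{g_1,\dots,g_p\}\subseteq\G$. The element $e_J$ has multidegree $m_J$
and degree $2\deg m_J-\abs J$. The differential and product are
\begin{equation}\label{eq:taylor}
de_J=\sum_{s\,:\ m_{J\setminus g_s}=m_J}(-1)^{s-1}e_{J\setminus g_s},
\qquad
e_Je_{J'}=\begin{cases}
e_J\wedge e_{J'}&\text{if }\gcd(m_J,m_{J'})=1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Thus $A=T\otimes_S\kk$, where $T$ is the Taylor resolution of $S/I_K$ with
the DGA structure of Gemeda \cite{Ge76}. If $P$ is the Koszul resolution of
$\kk$ over $S$, both maps in
\[
T\otimes_S\kk\longleftarrow T\otimes_SP\longrightarrow (S/I_K)\otimes_SP
\]
are quasi-isomorphisms of DGAs. The algebra on the right is
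quasi-isomorphic, as a DGA, to the singular cochain algebra of $\Mo_K$; see
Franz \cite{Fr20}. Hence formality and Massey products of $\Mo_K$ may be
studied in $A$.

\subsection{Separating the degrees}\label{subsec:separate}

A homogeneous class need not have a single multidegree. The following
instance of the simplicial wedge construction \cite{BBCG15} removes this
difficulty.

Enumerate the variables, and replace the $j$-th one by a product of
$2^j\abs\G$ new variables. The formulas \eqref{eq:taylor} are unaffected.
The degree of $e_J$ becomes $2\abs\G\,\nu(J)-\abs J$, where $\nu(J)$ is the
sum of the numbers $2^j$ over the old variables dividing $m_J$. Since
$0\le\abs J\le\abs\G$, this degree determines $\nu(J)$, and hence $m_J$.
After the substitution, then,
\begin{equation}\label{eq:separate}
\text{every homogeneous element of $A$ has a single multidegree.}
\end{equation}
We keep the old variables as names for the products replacing them.

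\section{The complexes $K(l,r)$}

\subsection{A graph of compatible choices}

Let $L$ and $R$ be disjoint sets of sizes $l,r\ge3$, called the two
\emph{sides}, and put $V=L\sqcup R$. A non-empty subset of $V$ is
\emph{one-sided} if it lies in $L$ or in $R$, and \emph{two-sided}
otherwise.

An \emph{arrow} is an ordered pair $(v,a)$ of elements on opposite sides;
its \emph{tail} is $v$. We think of it as choosing $a$ as the partner of
$v$. Let $W$ be the set of arrows, and $W_U$ the set of those with tail in
$U\subseteq V$. We abbreviate $W_{\{v\}}$ to $W_v$.

Define a one-dimensional simplicial complex $\Delta$ on $W$ as follows.
Arrows $(v,a)$ and $(v',a')$ are joined by an edge if $v$ and $v'$ lie on
opposite sides, and
\[
a=v'\iff a'=v .
\]
Write $\Delta_U$ for the full subcomplex on $W_U$.

\begin{lemma}\label{lem:components}
Let $U\subseteq V$ be two-sided.
\begin{enumerate}
\item If $U=\{v,v'\}$, then $\Delta_U$ has two components, one of which is
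the edge joining $(v,v')$ to $(v',v)$.
\item If $\abs U\ge3$, then $\Delta_U$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, the remaining arrows span a complete bipartite graph
with both parts non-empty.

In the second case, we may assume that $U\cap L$ contains distinct elements
$v_1,v_2$. Fix $v'\in U\cap R$. By the first case, the arrows $(v',a)$ with
$a\ne v_1$ lie in one component of $\Delta_U$, and so do those with
$a\ne v_2$. The two families overlap, because $l\ge3$. Thus $W_{v'}$ lies
in one component. Each arrow in $W_{U\cap L}$ has a neighbor in $W_{v'}$,
so that component contains $W_{U\cap L}$. As $v'$ was arbitrary, the claim
follows.
\end{proof}

\subsection{The monomial ideal}

Take variables $y_L$ and $y_R$, a variable $x_w$ for each $w\in W$, and a
variable $z_\sigma$ for each face $\sigma$ of $\Delta$, including the empty
face. For $v\in V$, let $y_v$ stand for $y_L$ or $y_R$, according to the
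side of $v$. Put $\G=\{o\}\sqcup V\sqcup W$, and define
\begin{align*}
m_o&=\prod_{\sigma\in\Delta}z_\sigma,\\
m_v&=y_v\prod_{w\in W_v}x_w &&(v\in V),\\
m_w&=y_v\prod_{w'\in W_v\setminus\{w\}}x_{w'}
\prod_{\sigma\not\ni w}z_\sigma &&(w\in W_v).
\end{align*}
Apply the substitution of \S\ref{subsec:separate}, and let $K(l,r)$ be the
simplicial complex whose Stanley--Reisner ideal is generated by the
resulting monomials. From now on, $A$ is their Taylor algebra and
$H=H^*(A)$.

Each $m_w$ divides a product $m_om_v$ of two coprime generators. This way
of killing a product, while creating a triple product, is also used in
Katth\"an's example \cite{Ka17}.

\subsection{Weights}\label{subsec:weights}

The \emph{weight} of $e_J$ is the number of the variables
$z_\emptyset,y_L,y_R$ that divide $m_J$. It depends only on the
multidegree, and it is positive unless $J=\emptyset$. By
\eqref{eq:taylor}, the differential preserves weights and the product adds
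them. Hence
\[
A=\kk\oplus A_1\oplus A_2\oplus A_3,
\]
and any product of total weight at least $4$ is zero.

For $U\subseteq V$, the element $e_U$ is a cocycle. It is the only basis
element of multidegree $m_U$, so it is not a coboundary. The space $A_1$ is
spanned by the cocycle $e_o$ and the $e_U$ with $U$ one-sided.

The remaining multidegrees that we need are the monomials $m_om_U$. Write
$A[U]$ for the part of $A$ of that multidegree. Fix an ordering of $V$, so
as to fix the sign of each $e_U$. For an oriented face $F$ of $\Delta_U$,
put
\[
\eps^U_F=e_F\wedge e_o\wedge e_U\in A[U].
\]

\begin{lemma}\label{lem:chains}
For $\emptyset\ne U\subseteq V$, the assignment $F\mapsto\eps^U_F$ is an
injective quasi-isomorphism from the augmented chain complex of $\Delta_U$,
suitably regraded, to $A[U]$.
\end{lemma}

\begin{proof}
The generators dividing $m_om_U$ are those indexed by $\{o\}\cup U\cup W_U$.
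For $F\subseteq W_U$, let $\rho(F)$ be the set of $g\in\{o\}\cup U$ such
that $m_g$ divides $m_F$.

The variable $z_\sigma$ divides $m_F$ exactly when $F\not\subseteq\sigma$.
Thus $o\in\rho(F)$ if and only if $F\notin\Delta$. Likewise, $v\in\rho(F)$
if and only if $\abs{F\cap W_v}\ge2$, and this forces $F\notin\Delta$.
Therefore $\rho(F)$ is empty precisely when $F\in\Delta_U$.

A basis of $A[U]$ consists of the elements $e_F\wedge e_E$, where
$F\subseteq W_U$ and $E$ is obtained from $\{o\}\cup U$ by deleting a subset
of $\rho(F)$. Those with $F\in\Delta_U$ are the $\eps_F^U$. By
\eqref{eq:taylor}, they span a subcomplex on which $d$ is the simplicial
boundary.

Filter the quotient by $\abs F$. The associated graded complex is the
direct sum, over all $F\notin\Delta_U$, of the augmented chain complexes of
the simplices on the non-empty sets $\rho(F)$. It is therefore acyclic.
\end{proof}

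We record the consequences to be used. For an arrow $w\in W_U$,
\begin{equation}\label{eq:primitive}
d\eps^U_w=e_o\wedge e_U .
\end{equation}
A combination $\sum_w c_w\eps^U_w$ is a cocycle if and only if
$\sum_w c_w=0$. It is a coboundary if and only if the coefficients sum to
zero on each component of $\Delta_U$. Finally, if $U$ and $U'$ are
one-sided and on opposite sides, then
\begin{equation}\label{eq:multiply}
\eps^U_w\,e_{U'}=\pm\,\eps_w^{U\cup U'} ,
\end{equation}
with a sign independent of $w$, while every other product of $\eps^U_w$ with
a basis element of $A_1$ is zero.

\section{Formality and perfect matchings}

\subsection{The criterion}

A \emph{perfect matching over} $\kk$ is a function $t\colon W\to\kk$ such
that
\begin{equation}\label{eq:matching}
\sum_{w\in W_v}t(w)=1\quad\text{for all }v\in V,
\qquad
t(v,v')=t(v',v)\quad\text{for all }(v,v')\in W.
\end{equation}

Let $\lambda$ be the column of classes $[e_v]$, $v\in L$, and let $\varrho$
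be the row of classes $[e_{v'}]$, $v'\in R$. By \eqref{eq:primitive}, the
matric product $\angl{\lambda,[e_o],\varrho}$ is defined.

\begin{theorem}\label{thm:formal}
For $K=K(l,r)$, the following are equivalent.
\begin{enumerate}
\item\label{f1} The space $\Mo_K$ is formal over $\kk$.
\item\label{f2} The product $\angl{\lambda,[e_o],\varrho}$ is trivial.
\item\label{f3} There is a perfect matching over $\kk$.
\item\label{f4} The integers $l$ and $r$ are equal in $\kk$.
\end{enumerate}
\end{theorem}

We noted in \S\ref{subsec:massey} that \eqref{f1} implies \eqref{f2}. A
perfect matching over $\kk$ is an $l\times r$ matrix whose row and column
sums are all $1$. Adding its entries gives \eqref{f4}. Conversely, if
$l=r$ in $\kk$, put $2-r$ in the upper left corner, $1$ in the other
positions of the first row and first column, and $0$ elsewhere. Thus
\eqref{f3} and \eqref{f4} are equivalent. Two implications remain.

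\subsection{Proof that \eqref{f2} implies \eqref{f3}}

The entries of the three matrices have odd degree. The spaces $V_i$ may
therefore be taken in even degrees, and no signs arise in matrix
multiplication.

By \eqref{eq:separate}, the representatives $e_v$, $e_o$, $e_{v'}$ are
unique. A defining system thus consists of cochains $\xi_v\in A[\{v\}]$ and
$\eta_{v'}\in A[\{v'\}]$, for $v\in L$ and $v'\in R$, such that
\[
d\xi_v=-e_ve_o=e_oe_v,\qquad d\eta_{v'}=-e_oe_{v'} .
\]
Its value has $(v,v')$-entry $[e_v\eta_{v'}+\xi_ve_{v'}]$. Changing $\xi_v$
or $\eta_{v'}$ by a coboundary does not affect this class. By
Lemma \ref{lem:chains} and \eqref{eq:primitive}, we may assume that
\[
\xi_v=\sum_{w\in W_v}t(w)\,e_w\wedge e_o\wedge e_v,\qquad
\eta_{v'}=-\sum_{w\in W_{v'}}t(w)\,e_w\wedge e_o\wedge e_{v'},
\]
where $t$ satisfies the first condition in \eqref{eq:matching}. Then
\[
e_v\eta_{v'}+\xi_ve_{v'}=
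\Big(\sum_{w\in W_v}t(w)e_w-\sum_{w\in W_{v'}}t(w)e_w\Big)
\wedge e_o\wedge e_v\wedge e_{v'} .
\]
By Lemmas \ref{lem:components} and \ref{lem:chains}, this is a coboundary
exactly when $t(v,v')=t(v',v)$. A defining system with value zero therefore
yields a perfect matching. \qed

\subsection{Proof that \eqref{f3} implies \eqref{f1}}

Let $t$ be a perfect matching over $\kk$. For each one-sided set $U$ we
choose a primitive $u_U$ of $e_o\wedge e_U$. If $U=\{v\}$, take
$u_U=\sum_{w\in W_v}t(w)\eps^U_w$. Otherwise, take $u_U=\eps_w^U$ for any
$w\in W_U$.

Let $Q\subseteq A_3$ be the span of the products $u_Ue_{U'}$. We claim that
every cocycle in $Q$ is a coboundary. This can be checked in each
$A[U'']$ separately, with $U''$ two-sided. For $\abs{U''}\ge3$ it follows
from \eqref{eq:multiply} and the connectedness of $\Delta_{U''}$. For
$U''=\{v,v'\}$, the cocycles in $Q\cap A[U'']$ are the multiples of
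\[
\sum_{w\in W_v}t(w)\eps_w^{U''}-\sum_{w\in W_{v'}}t(w)\eps_w^{U''},
\]
which is a coboundary because $t(v,v')=t(v',v)$.

Choose a graded space $C_2\subseteq A_2$ of cocycles mapping isomorphically
onto $H^*(A_2)$. It necessarily contains $e_U$ for each two-sided $U$. Let
$A_2'$ be the span of $C_2$ and of the elements $u_U$ and $e_o\wedge e_U$,
for $U$ one-sided. Then $A_1A_1\subseteq A_2'$, so
\[
A'=\kk\oplus A_1\oplus A_2'\oplus A_3
\]
is a sub-DGA of $A$. Its inclusion is a quasi-isomorphism.

By the claim, there is a graded linear map $\phi\colon A'\to H$ which sends
each cocycle to its class, and which vanishes on $Q$ and on every $u_U$.
This is a chain map inducing the identity in cohomology. Among products of
elements of positive weight, only those in $A_1A_1$ and $A_1A_2'$ can be
non-zero. The map $\phi$ respects products of cocycles, and it sends both
$u_U$ and $u_UA_1\subseteq Q$ to zero. Hence $\phi$ is multiplicative, and
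$A$ is formal. \qed

\section{Massey products of bounded size}

\subsection{Moving matchings}

In this section a \emph{matching} is a set of pairwise disjoint edges in
the complete bipartite graph on $L\sqcup R$.

\begin{lemma}\label{lem:moving}
Suppose that $l,r\ge3s$, and let $U_1,\dots,U_n$ be subsets of $V$ with at
most $s$ elements each. There are matchings $\M_1,\dots,\M_{n-1}$ such that
$\M_i$ covers $U_i\cup U_{i+1}$, and every union $\M_i\cup\M_{i+1}$ is a
matching.
\end{lemma}

\begin{proof}
A matching with fewer than $3s$ edges leaves a vertex uncovered on each
side. It can therefore be extended by one edge to cover any given uncovered
vertex. In this way we obtain $\M_1$, with at most $2s$ edges.

Given $\M_i$ with at most $2s$ edges, extend it by at most $s$ edges to a
matching $\M'$ that also covers $U_{i+2}$. Let $\M_{i+1}$ consist of the
edges of $\M'$ meeting $U_{i+1}\cup U_{i+2}$. It has at most $2s$ edges, and
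$\M_i\cup\M_{i+1}\subseteq\M'$.
\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}\label{thm:vanish}
Suppose that $l,r\ge3N^2$. Let $\mu_1,\dots,\mu_n$ be as in
\S\ref{subsec:massey}, of size at most $N$, with $\mu_i\mu_{i+1}=0$ for all
$i$. Then $\angl{\mu_1,\dots,\mu_n}$ is defined and contains zero.
\end{theorem}

\begin{proof}
We construct a defining system in which every non-zero entry of $X_{ij}$
has weight at least $j-i$.

Choose matrices of cocycles $X_{i-1,i}$ representing the $\mu_i$. By
\eqref{eq:separate}, each entry has a single multidegree. An entry of
weight $1$ is thus a multiple of $e_o$ or of a single $e_U$. Let $U_i$ be
the set of $v\in V$ such that a non-zero multiple of $e_v$ is an entry of
$X_{i-1,i}$. Then $\abs{U_i}\le N^2$. Choose matchings $\M_i$ as in
Lemma \ref{lem:moving}.

\emph{Step 1: the matrices $X_{i-1,i+1}$.} Every entry of
$-X_{i-1,i}X_{i,i+1}$ is a coboundary of weight at least $2$, and we must
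choose a primitive for it. For zero entries we choose zero. For entries of
weight $3$ we choose any homogeneous primitive.

A non-zero entry of weight $2$ is a sum of products of entries of weight
$1$, all of the same multidegree. It cannot be a multiple of $e_U$ with $U$
two-sided, since $e_U$ is not a coboundary. So it equals
$c\,e_o\wedge e_U$ with $U$ one-sided and $c\in\kk$. We take the primitive
$c\,\eps^U_w$, with $w\in W_U$ chosen as follows. If $\abs U\ge2$, then $w$
is arbitrary. If $U=\{v\}$, then $v\in U_i\cup U_{i+1}$, and we take
$w=(v,a)$, where $a$ is the partner of $v$ in $\M_i$.

\emph{Step 2: the triple products.} For $1\le i\le n-2$, the matrix
\[
Y_i=X_{i-1,i}X_{i,i+2}+X_{i-1,i+1}X_{i+1,i+2}
\]
is a cocycle, by the equations already solved. We show that each of its
entries is a coboundary.

The only non-zero terms in an entry are products of an entry of weight $1$
with one of the weight $2$ primitives from Step 1. By \eqref{eq:multiply}
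and \eqref{eq:separate}, a non-zero entry has the form
$\sum_wc_w\eps^U_w$ for a single two-sided set $U$. As it is a cocycle,
$\sum_wc_w=0$. If $\abs U\ge3$, then $\Delta_U$ is connected, and the entry
is a coboundary.

Suppose that $U=\{v,v'\}$. Each arrow that occurs was then chosen according
to $\M_i$ or $\M_{i+1}$. Since $\M_i\cup\M_{i+1}$ is a matching, at most one
arrow $(v,a)$ with tail $v$ occurs, and at most one arrow $(v',a')$ with
tail $v'$. If both occur, then $a=v'$ and $a'=v$ are each equivalent to the
edge $vv'$ belonging to that matching. The two arrows are therefore joined
in $\Delta$. In every case the entry is supported in one component of
$\Delta_U$, so it is a coboundary.

\emph{Step 3: conclusion.} If $n=3$, the value of our defining system is
$[Y_1]=0$. If $n\ge4$, choose $X_{i-1,i+2}$ with entries of weight $3$ and
with $dX_{i-1,i+2}=-Y_i$. Put $X_{ij}=0$ for $j-i\ge4$. For such pairs,
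each product $X_{ik}X_{kj}$ has weight at least $4$, and so vanishes. Thus
\eqref{eq:system} holds, and the value is zero.
\end{proof}

\section{The loop space}

\subsection{A trivial extension}

Let $B\subseteq A$ be the span of the $e_U$, for all $U\subseteq V$. This
is a subalgebra with zero differential. It decomposes as
$B=B_L\otimes B_R$, according to the two sides, and products of
positive-degree elements vanish in each factor.

Let $D$ be the span of those $e_J$ for which $z_\emptyset$ divides $m_J$.
It is a DG ideal with $D^2=0$. We thus have trivial extensions
\[
A=B\ltimes D,\qquad H=B\ltimes H^*(D).
\]

\begin{lemma}\label{lem:tor}
The graded vector spaces $\Tor^B(D,\kk)$ and $\Tor^B(H^*(D),\kk)$ are
isomorphic.
\end{lemma}

\begin{proof}
Decompose $D=\kk e_o\oplus D_2\oplus D_3$ by weight, and let $D'$ be the
submodule $D_2\oplus D_3$. Choose cocycle representatives
$C\subseteq D_2$ for $H^*(D_2)$. The submodule $C\oplus D_3$ is
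quasi-isomorphic to $D'$. It also maps quasi-isomorphically onto $H^*(D')$,
by any graded linear map sending cocycles to their classes. Moreover,
\eqref{eq:primitive} shows that $H^*(D)=\kk[e_o]\oplus H^*(D')$ as a
$B$-module, with the first summand one-dimensional. It is therefore enough
to prove that the connecting map
\[
\partial\colon\Tor^B(D/D',\kk)\longrightarrow\Tor^B(D',\kk)
\]
is zero.

Choose one arrow $w(U)\in W_U$ for each one-sided $U$. Let $E$ be the DG
submodule of $D$ generated by $e_o$ and the elements $\eps^U_{w(U)}$, and
put $E'=E\cap D'$. Since $E/E'=D/D'$, the map $\partial$ factors through
$\Tor^B(E',\kk)$. The weight $2$ part of $E'$ is acyclic. In weight $3$, the
cohomology of $E'$ has a basis of cocycles
\[
c_U=\eps^U_{w(U\cap L)}-\eps^U_{w(U\cap R)},\qquad U\text{ two-sided}.
\]
These span a trivial submodule, whose inclusion in $E'$ is a
quasi-isomorphism. So it suffices to show that each inclusion
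$\kk c_U\to D'$ induces zero on $\Tor^B(-,\kk)$.

The ideal $B^{>0}$ annihilates $D_3$. Changing $c_U$ by a coboundary thus
changes this inclusion by a $B$-linear homotopy. If $\abs U\ge3$, then $c_U$
is a coboundary, and we are done.

Now let $U=\{v,v'\}$, with $v\in L$. Pick $a\in R\setminus\{v'\}$, and
consider the cocycle $x=\eps^{\{v\}}_{(v,v')}-\eps^{\{v\}}_{(v,a)}$. By
Lemma \ref{lem:components}, the class of $c_U$ is a multiple of that of
$xe_{v'}$. Since $B_L^{>0}$ annihilates $x$, our inclusion is homotopic to a
multiple of the composite
\[
\kk e_{v'}\longrightarrow B_R\xrightarrow{\ x\cdot\ }D',
\]
where $B_R$ is viewed as a quotient of $B$. By the K\"unneth formula, the
first map induces the identity of $\Tor^{B_L}(\kk,\kk)$ tensored with
\[
\Tor^{B_R}(\kk e_{v'},\kk)\longrightarrow
\Tor^{B_R}(B_R,\kk)=B_R/B_R^{>0}.
\]
This last map is zero, which completes the proof.
\end{proof}

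\subsection{Collapse of the spectral sequence}

The next argument is the differential graded form of Gulliksen's
computation for trivial extensions \cite{Gu72}.

\begin{theorem}\label{thm:collapse}
For all $l,r\ge3$ and $K=K(l,r)$, the Eilenberg--Moore spectral sequence
\[
E_2=\Tor^H(\kk,\kk)\Longrightarrow\Tor^A(\kk,\kk)=H^*(\Omega\Mo_K,\kk)
\]
collapses at $E_2$.
\end{theorem}

\begin{proof}
Since $D^2=0$, the normalized bar construction of $A$ splits as a complex
according to the number $j$ of letters taken from $D$. Up to a shift by
$j$, the corresponding summand computes
\[
\kk\otimes^{\mathbf L}_BD\otimes^{\mathbf L}_B\cdots
\otimes^{\mathbf L}_BD\otimes^{\mathbf L}_B\kk,
\]
with $j$ factors $D$. The algebra $B$ is graded-commutative and $D$ is a
symmetric bimodule. Resolving $D$ over $B$, we see that
$\kk\otimes^{\mathbf L}_BD$ is quasi-isomorphic, as a right $B$-module, to
the trivial module $\Tor^B(D,\kk)$. Hence the summand has cohomology
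$\Tor^B(D,\kk)^{\otimes j}\otimes\Tor^B(\kk,\kk)$.

The same computation applies to $H$, with $H^*(D)$ in place of $D$. By
Lemma \ref{lem:tor}, the spaces $\Tor^H(\kk,\kk)$ and $\Tor^A(\kk,\kk)$
have the same dimension in each total degree. These dimensions are finite,
as $\Mo_K$ is a simply connected finite complex. So all differentials
vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K=K(3N^2,3N^2+1)$. The two parameters differ in every field. The
three assertions follow from Theorems \ref{thm:formal}, \ref{thm:vanish},
and \ref{thm:collapse}, respectively.
\end{proof}

\begin{corollary}
The homotopy groups of $\Mo_{K(l,r)}$ have the same ranks as those of the
formal space with the same rational cohomology ring.
\end{corollary}

\begin{proof}
Both loop spaces have the Poincar\'e series of $\Tor^H(\Q,\Q)$. This series
determines the ranks, by the Milnor--Moore and Poincar\'e--Birkhoff--Witt
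theorems.
\end{proof}

\section{Applications and questions}\label{sec:apps}

\subsection{Dependence on the field}

Varying the difference $r-l$ changes formality without affecting Massey
products of bounded size. Indeed, Theorems \ref{thm:formal} and
\ref{thm:vanish} give the following.

\begin{corollary}
Let $N\ge1$ and $q\ge0$, and put $K=K(3N^2,3N^2+q)$. Then $\Mo_K$ is formal
over $\kk$ if and only if $q=0$ in $\kk$. Over every field, all its defined
Massey products of size at most $N$ are trivial.
\end{corollary}

\subsection{Arrangements and Milnor fibers}

The space $\Mo_K$ is a deformation retract of the complement of a
coordinate subspace arrangement in $\C^m$ \cite[Theorem 4.7.5]{BP15}. If
the monomials $g_1,\dots,g_s$ cut out this arrangement, the polynomial
$\sum_j y_jg_j(x)$ is weighted-homogeneous. By a theorem of Fern\'andez de
Bobadilla \cite{FdB11}, its Milnor fiber has the homotopy type of the
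complement; see also \cite{Su26}.

\begin{corollary}
For every $N$, there are a complement of a complex coordinate subspace
arrangement and a Milnor fiber of a weighted-homogeneous polynomial which
are simply connected and non-formal, and in which every defined Massey
product of size at most $N$ is trivial.
\end{corollary}

\subsection{Minimal free resolutions}

If the minimal free resolution of $S/I_K$ carries the structure of a
commutative DGA over $S$, then the Koszul complex of $S/I_K$ is formal
\cite[\S5.4]{DS07}. Non-trivial Massey products thus obstruct such a
structure. Theorem \ref{thm:main} shows that it can fail to exist when
these obstructions vanish.

\begin{corollary}
For every $N$, there is a square-free monomial ideal $I$ such that, over
every field, the minimal free resolution of $S/I$ has no commutative DGA
structure, although all defined Massey products of size at most $N$ in the
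Koszul homology of $S/I$ are trivial.
\end{corollary}

\subsection{Two questions}

By Theorem \ref{thm:formal}, one triple product of size $\max(l,r)$ decides
the formality of $\Mo_{K(l,r)}$. We do not know whether matrices of
unrestricted size always suffice.

\begin{question}
Suppose that every defined matric Massey product in $H^*(\Mo_K,\Q)$, of any
size and order, is trivial. Must $\Mo_K$ be formal?
\end{question}

One can embed $K(l,r)$ as a full subcomplex of a simplicial sphere. The
resulting moment-angle manifold is non-formal when $l\ne r$, but the added
non-faces may create new Massey products.

\begin{question}
Does Theorem \ref{thm:main} hold with $K$ the boundary of a simplicial
polytope?
\end{question}

\end{document}
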